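\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textbf{Mutated hilltop inflation in $f(\phi,T)$ gravity: attainable spectra, bounds on the running, and reheating}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The combination of CMB and DESI data favours a scalar spectral index above that of the simplest plateau models. Numerical trajectories for three values of the potential parameter have recently shown that mutated hilltop inflation (MHI) with a coupling $\lambda\phi T^n$ to the trace of the energy-momentum tensor can meet these data. We treat the model analytically at first order in slow roll. For $n=1$ we prove that it reproduces exactly every point with $0<r\le1.6(1-n_s)$ and $(N+\frac12)(1-n_s)\le1.8$. For $N\le54$ this includes the whole $2\sigma$ interval of $n_s$ from SPA+BK+DESI, with any $0<r\le0.034$. The running $\alpha_s$, in contrast, cannot be adjusted freely. For a class of potentials and couplings that contains MHI and the Starobinsky, E- and T-models, we prove that all runnings are negative and that $-2/N^2-r(1-n_s)/8<\alpha_s\le-(1-n_s)^2/2+r^2/128$. MHI saturates a refined form of the lower bound as $r\to0$. If $T$ includes the Standard Model fields, the same coupling also reheats the Universe, so $N$ is no longer free. The central value $n_s=0.9728$ then gives $N\simeq50$, $\alpha_s\simeq-7\times10^{-4}$ and $T_{\rm rh}\simeq6\times10^8\sqrt r$~GeV.
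\end{abstract}

\section{Introduction}

An early phase of accelerated expansion accounts for the flatness and homogeneity of the Universe \cite{Guth,Starobinsky}, and its quantum fluctuations seed the structure seen today \cite{LiddleLyth}. Models of this phase are compared through the scalar spectral index $n_s$, its running $\alpha_s=dn_s/d\ln k$ and the tensor-to-scalar ratio $r$. Potentials with an exponentially flat plateau give $n_s\simeq1-2/N$, where $N$ counts the $e$-folds after horizon exit. The mutated hilltop potential of Pal et al.\ \cite{Pal} is of this type.

Modifying the action changes these predictions. Building on $f(R,T)$ gravity \cite{Harko}, Zhang et al.\ coupled the inflaton to the trace $T$ of the energy-momentum tensor and studied the chaotic, natural and Starobinsky potentials \cite{Zhang}. Herrera and R\'ios reconstructed potentials in this theory and described reheating by an effective equation of state \cite{Herrera}. Younesizadeh et al.\ considered a Woods--Saxon potential and left its reheating open \cite{WS}.

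The observational target has moved in the meantime. From $Planck$, ACT, SPT and BICEP/$Keck$, Balkenhol et al.\ obtain $n_s=0.9682\pm0.0032$. Adding DESI gives the combination SPA+BK+DESI \cite{Balkenhol},
\begin{equation}
n_s=0.9728\pm0.0029,\qquad r<0.035, \label{data}
\end{equation}
at $k=0.05\,{\rm Mpc}^{-1}$. The shift reflects a difference between the CMB and BAO data that is still unexplained. For the running, ACT combined with $Planck$, lensing and BAO gives $\alpha_s=0.0062\pm0.0052$ \cite{ACT}.

Deb and Deshamukhya \cite{DD} studied MHI with $f(\phi,T)=\lambda\phi T^n$ for $n=1,2$. They took $N=50$ and $60$ and three values of the potential parameter $\chi$, and found numerically that the trajectories enter the $1\sigma$ region of SPA+BK+DESI. This leaves open which spectra the model can produce, what could rule it out, and which $N$ applies.

In this work we address these three questions. Theorem~\ref{T2} shows that the $n=1$ model fills an explicit region of the $n_s$--$r$ plane, which contains essentially all of the observationally allowed region. Theorem~\ref{T1} confines the running to a band that involves no model parameter. We then compute $N$ from the decay induced by the trace coupling. The theorems are exact statements about the first-order slow-roll observables, which is also the approximation of Ref.~\cite{DD}. All numbers quoted are direct evaluations of the formulae given.

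Section 2 sets up slow-roll inflation and proves the general bounds. Section 3 treats MHI and compares with earlier results, and Section 4 concludes. We use the signature $(-,+,+,+)$ and set the reduced Planck mass, $2.435\times10^{18}$~GeV, to one.

\section{Slow-roll inflation in $f(\phi,T)$ gravity}

We start from
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2+f(\phi,T)+L_m\right],\qquad L_m=X-V(\phi), \label{action}
\end{equation}
where $X=-\frac12(\partial\phi)^2$. Since $T=2X-4V$, this is Einstein gravity with the scalar Lagrangian $P=X-V+f(\phi,2X-4V)$ \cite{Harko,Zhang}. To first order in $X$,
\begin{equation}
P=KX-U,\qquad K=1+2f_T(\phi,-4V),\qquad U=V-f(\phi,-4V). \label{KU}
\end{equation}
This form is exact when $f$ is linear in $T$. Define the canonical field $\psi$ by $d\psi=\sqrt K\,d\phi$, and let $h=d\ln U/d\psi$. Then $\epsilon_V=h^2/2$, $\eta_V=h_\psi+h^2$ and $dN=d\psi/h=-d\ln k$. The standard slow-roll formulae \cite{LiddleLyth} become
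\begin{equation}
r=8h^2,\qquad \delta\equiv1-n_s=h^2-2h_\psi,\qquad \alpha_s=2h^2h_\psi-2hh_{\psi\psi}, \label{obs}
\end{equation}
together with $n_t=-r/8$. We end inflation at $\epsilon_V=1$. The scalar amplitude $A_s=2.1\times10^{-9}$ fixes $U_*=\frac32\pi^2A_sr$ at horizon exit.

In terms of $\phi$ one has $\eta_V=[U_{\phi\phi}-U_\phi K_\phi/(2K)]/(KU)$, in agreement with Ref.~\cite{Zhang}. The expression in Ref.~\cite{DD} has $K_\phi/K$ in place of $K_\phi/(2K)$. The difference is small at weak coupling.

\subsection{Bounds on the tilt and its running}

A function $a$ on $(0,\infty)$ is \emph{completely monotone} (CM) if $(-1)^ja^{(j)}\ge0$ for all $j\ge0$. We use three standard facts \cite{SSV}.
\begin{enumerate}
\item Sums and products of CM functions are CM.
\item If $a$ is CM, $b>0$ and $b'$ is CM, then $a\circ b$ is CM.
\item A CM function is the Laplace transform of a positive measure. Hence it is log-convex, and if it is not constant none of its derivatives vanishes.
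\end{enumerate}

Consider $f=F(\phi)T$ on $\phi>0$, and assume
\begin{equation}
V>0,\qquad V_\phi/V\ \text{is CM and not constant},\qquad F\ge0,\qquad F_\phi\ \text{is CM}. \label{class}
\end{equation}
The allowed couplings include $F=0$ and $F=\lambda\phi$ with $\lambda>0$. The allowed potentials include monomials, Starobinsky and E-models, and T-models. For these, $V_\phi/V$ is a positive multiple of $1/\phi$, $1/(e^{b\phi}-1)$ and $\csch b\phi$, respectively. Section 3 shows that MHI is included too. We write
\[
B(x)=\frac{x}{e^x-1},
\]
which decreases from $B(0)=1$ to $0$.

\begin{theorem}\label{T1}
Assume (\ref{class}) and let $\nu=1-n_s-r/8$. Then $d^jn_s/d(\ln k)^j<0$ for every $j\ge1$, and $0<N\nu<2$. If $x_N>0$ solves $B(x_N)=N\nu/2$, then
\begin{equation}
-\frac{2}{N^2}\left[\frac{x_N/2}{\sinh(x_N/2)}\right]^2-\frac{\nu r}{8}\;<\;\alpha_s\;\le\;-\frac{(1-n_s)^2}{2}+\frac{r^2}{128}. \label{band}
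\end{equation}
In particular, $\alpha_s>-2/N^2-r(1-n_s)/8$.
\end{theorem}

\begin{proof}
Here $K=1+2F$ and $U=(1+4F)V$, so
\[
h=K^{-1/2}\left[\frac{V_\phi}{V}+\frac{4F_\phi}{1+4F}\right].
\]
By facts 1 and 2, $K^{-1/2}$ and $h$ are CM in $\phi$, and $h$ is not constant. The operators
\[
-\frac{d}{d\psi}=-K^{-1/2}\frac{d}{d\phi},\qquad \frac{d}{d\ln k}=-hK^{-1/2}\frac{d}{d\phi}
\]
therefore map non-constant CM functions of $\phi$ to functions of the same kind. It follows that $h$ is CM in $\psi$, that $\nu=-2h_\psi>0$, and that $\delta=h^2-2h_\psi$ is CM in $\phi$. Applying the second operator $j$ times to $\delta$ gives the first claim.

At horizon exit define $q=h_{\psi\psi}/|h_\psi|$ and $e^{-x}=h_\psi^2/(hh_{\psi\psi})$. Log-convexity of $h$ gives $x\ge0$, and Eq.~(\ref{obs}) reads
\begin{equation}
\alpha_s=-\frac{\nu r}{8}-\frac{\nu^2}{2}e^x. \label{alphax}
\end{equation}
With $x\ge0$ this is the upper bound in (\ref{band}).

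The function $-h_\psi$ is also log-convex, so $|h_\psi(\psi_*-\Delta)|\ge|h_\psi(\psi_*)|e^{q\Delta}$ for $0\le\Delta<\psi_*$. Integrating, and using $|h_\psi|/q=he^{-x}$ at $\psi_*$, we obtain
\[
h(\psi_*-\Delta)\ge h_*\left(1-e^{-x}+e^{-x}e^{q\Delta}\right).
\]
Wherever inflation ends, it follows that
\[
N<\int_0^\infty\frac{d\Delta}{h_*(1-e^{-x}+e^{-x}e^{q\Delta})}=\frac{B(x)}{|h_\psi(\psi_*)|}=\frac{2B(x)}{\nu}.
\]
Thus $N\nu<2$ and $x<x_N$. Inserting $x<x_N$ and $\nu=2B(x_N)/N$ in (\ref{alphax}), and noting that $B(x)^2e^x=[(x/2)/\sinh(x/2)]^2$, gives the lower bound.
\end{proof}

The upper bound is attained by $F=0$, $V_\phi/V\propto e^{-q\phi}$. The lower bound is approached by MHI as $r\to0$, as Section 3.2 shows. For $n_s$ within $2\sigma$ of (\ref{data}), $r<0.035$ and $N\ge47$, every model in the class has
\begin{equation}
-1.1\times10^{-3}<\alpha_s<-2.1\times10^{-4}. \label{numband}
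\end{equation}

\section{Application to the mutated hilltop potential}

The potential is \cite{Pal}
\begin{equation}
V=V_0\,v(z),\qquad v=1-\sech z,\qquad z=\chi\phi .
\end{equation}
For $f=\lambda\phi T^n$, Eq.~(\ref{KU}) gives
\begin{equation}
U=V_0v\,(1+\gamma zv^{n-1}),\qquad K=1+\frac n2\gamma zv^{n-1},\qquad \gamma=\frac{4\lambda(-4V_0)^{n-1}}{\chi}. \label{UKn}
\end{equation}
Because $V$ is even, $\phi\to-\phi$ reverses the sign of $\lambda$. We take $\phi>0$ and $\gamma\ge0$, which is the side on which the coupling lifts the plateau.

Let a prime denote $d/dz$, and put $c=\cosh z$ and $s=\sinh z$. We need
\begin{equation}
\begin{gathered}
w\equiv\frac{v'}{v}=\frac{c+1}{cs}=\csch z+2\csch2z,\\
L\equiv-\frac{w'}{w^2}=c-\frac1{c+1},\qquad \mu\equiv-\frac{w'}{w}=\tanh z+\csch z .
\end{gathered}\label{wLmu}
\end{equation}
The function $w$ is a sum of decaying exponentials with positive coefficients, so it is CM. Theorem~\ref{T1} therefore applies to $n=1$ for all $\chi>0$ and $\lambda\ge0$. We also have
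\begin{equation}
L\ge\tfrac12,\qquad 1\le\mu<\tanh z+\frac1z,\qquad w(z-\Delta)\ge w(z)e^\Delta\quad(0\le\Delta<z), \label{basic}
\end{equation}
and $y\equiv zw$ decreases strictly from $2$ to $0$.

\subsection{The case $n=1$}

Now $\gamma=4\lambda/\chi$ and $K=1+\gamma z/2$. Define
\[
\tau=\frac{\gamma}{1+\gamma z},\qquad \sigma=\frac{K'}{K}=\frac{\gamma}{2+\gamma z},\qquad u=w+\tau .
\]
Then $h=\chi u/\sqrt K$ and $|u'|=\mu w+\tau^2$, and Eq.~(\ref{obs}) gives
\begin{equation}
\begin{gathered}
r=\frac{8\chi^2u^2}{K},\qquad \delta=\frac{\chi^2}{K}\left(u^2+2|u'|+\sigma u\right),\\
\alpha_s=-\frac{\chi^4u}{K^2}\left[2u''+(2u+3\sigma)|u'|+\sigma u(u+2\sigma)\right].
\end{gathered}\label{exact}
\end{equation}
The number of $e$-folds is
\begin{equation}
N=\frac{I(z)}{\chi^2}-N_e,\qquad I(z)=\int_0^z\frac Ku\,d\tilde z,\qquad N_e=\frac{I(z_e)}{\chi^2}. \label{efolds}
\end{equation}
Here $z_e$ is the root of $h=\sqrt2$. It is unique and continuous in $(\lambda,\chi)$, because $h$ falls from $\infty$ to $0$ with $h'<0$.

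It is useful to trade $\gamma$ for $\theta=\tau/u\in[0,1)$, the fraction of the slope supplied by the coupling. Put
\[
t=\tau z=\frac{y\theta}{1-\theta}.
\]
A pair $(z,\theta)$ corresponds to a finite $\gamma=t/[z(1-t)]\ge0$ exactly when $t<1$. We call such pairs admissible. In the ratio of $\delta$ to $r$ the parameter $\chi$ cancels:
\begin{equation}
Q\equiv\frac{8\delta}{r}=1+2L(1-\theta)^2+2\theta^2+\frac{\theta}{2-t}. \label{Q}
\end{equation}
In particular,
\begin{equation}
2L(1-\theta)^2>Q-4. \label{Qm4}
\end{equation}
Equation (\ref{obs}) implies $d(h^{-2})/dN=Q-1$, and $h^{-2}$ grows from $0$ to $\frac12$ between $z=0$ and $z_e$. From $L\ge\frac12$ we get $Q-1\ge1-\frac32\theta+3\theta^2\ge\frac{13}{16}$. Hence
\begin{equation}
0<N_e\le\tfrac8{13},\qquad\text{and}\qquad N_e\le\tfrac12\ \text{ if }\gamma=0. \label{Ne}
\end{equation}

\begin{theorem}\label{T2}
Let $N>0$, $n_s$ and $r$ satisfy
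\begin{equation}
0<r\le\tfrac85(1-n_s),\qquad \left(N+\tfrac12\right)(1-n_s)\le\tfrac95. \label{region}
\end{equation}
Then there are $\lambda>0$, $\chi>0$ and $V_0>0$ for which the $n=1$ model gives exactly these values of $n_s$ and $r$, and the observed $A_s$, at $N$ $e$-folds before the end of inflation. The same holds if $N$ is any continuous function of $(\lambda,\chi,V_0)$ with values in a closed interval of positive numbers obeying (\ref{region}).
\end{theorem}

\begin{proof}
Set $Q_0=8\delta/r\ge5$. We construct a curve of models with the given $n_s$ and $r$, and then follow $N$ along it.

\emph{Step 1: for each $\theta\in[0,1)$ exactly one admissible $z$ has $Q=Q_0$.}
The admissible $z$ form an interval $(z_\theta,\infty)$, and $Q\to\infty$ as $z\to\infty$. We check that $Q<5$ at the lower end.

If $\theta\le\frac13$, then $z_\theta=0$ and $L\to\frac12$, so the limit of $Q$ is at most $2-\theta+3\theta^2\le2$.

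If $\theta>\frac13$, the lower end has $t=1$ and $\theta=1/(1+y)$. Using $Ly^2=\mu zy\le(1+z)y$, we find there
\[
Q\le1+\frac3{1+y}+\frac{2zy}{(1+y)^2}.
\]
The right side is below $5$ if $2zy<1+5y+4y^2$, so it suffices to show $(2z-5)y<1$. Now
\[
y\le\frac{z}{c-1}\le\frac{1}{z/2+z^3/24},
\]
and the condition follows from $z^3-36z+120\ge120-24\sqrt{12}>0$.

Next, at fixed $\theta$ we have $t'=-t(\mu-1/z)$. Use $L'>L\tanh z$, $\mu-1/z<\tanh z$ and $t/(2-t)^2<1$ to obtain
\begin{align*}
\frac{\partial Q}{\partial z}&=2L'(1-\theta)^2-\frac{\theta t(\mu-1/z)}{(2-t)^2}\\
&>\left[2L(1-\theta)^2-\theta\right]\tanh z\;\ge\;\left[Q-1-2\theta-2\theta^2\right]\tanh z .
\end{align*}
This is positive whenever $Q\ge5$. Every crossing of the level $Q_0$ is therefore upward. So there is exactly one crossing, $z(\theta)$, and it is smooth in $\theta$ by the implicit function theorem.

On this curve choose
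\begin{equation}
\chi=\frac1u\sqrt{\frac{rK}{8}},\qquad \lambda=\frac{\gamma\chi}{4},\qquad V_0=\frac{3\pi^2A_sr}{2v(1+\gamma z)}. \label{invert}
\end{equation}
Each of these models has the prescribed $n_s$, $r$ and $A_s$. Its $e$-fold number $N(\theta)$ is continuous in $\theta$.

\emph{Step 2: $N(0)>9/(5\delta)-\frac12$.}
At $\theta=0$ we have $\gamma=0$ and $I=c-1-\ln\frac{1+c}2$. With $\Pi=2c^2+3c-1$,
\[
\delta\,(N+N_e)=Qw^2I=\frac{\Pi\,I}{c^2(c-1)}.
\]
The function $D(c)=I-\frac95c^2(c-1)/\Pi$ vanishes at $c=1$, and
\[
\frac{dD}{dc}=\frac{c\left[2c^2(c-3)^2+(c-1)(7c+13)\right]}{5(c+1)\Pi^2}>0 .
\]
Thus $\delta(N+N_e)>\frac95$, and (\ref{Ne}) gives the claim.

\emph{Step 3: $N(\theta)+N_e\to0$ as $\theta\to1$.}
Write $\theta=1-e^{-x}$, so that $\tau=w(e^x-1)$. Between $0$ and $z$, $K$ is increasing and $\tau$ is non-increasing. By (\ref{basic}),
\[
I<K\int_0^\infty\frac{d\Delta}{we^\Delta+\tau}=\frac{KB(x)}{w}.
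\]
Together with (\ref{Qm4}), this gives
\begin{equation}
\delta\,(N+N_e)=\frac{Q_0u^2I}{K}<\frac{Q_0\,\mu\,B(x)}{L(1-\theta)^2}<\frac{2\mu Q_0}{Q_0-4}\,B(x). \label{upper}
\end{equation}
As $\theta\to1$, Eq.~(\ref{Qm4}) forces $z\to\infty$, so $\mu\to1$, while $B(x)\to0$.

By Steps 2 and 3, $N(\theta)$ exceeds the prescribed $N$ near $\theta=0$ and lies below it near $\theta=1$. This is true whether $N$ is a constant or a continuous function as stated. The intermediate value theorem gives a solution with $0<\theta<1$, and hence $\lambda>0$.
\end{proof}

For $N\le54$ the region (\ref{region}) contains the whole rectangle
\begin{equation}
0.9670\le n_s\le0.9786,\qquad 0<r\le0.034,
\end{equation}
whose width is the $2\sigma$ interval of (\ref{data}). For $N=60$ it contains the part with $n_s\ge0.9703$. The constant $\frac95$ leaves little room for improvement, since Theorem~\ref{T1} makes $N(1-n_s-r/8)<2$ necessary.

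\subsection{Closed-form predictions}

Of the quantities above, only $I$ is not given in closed form. It can be enclosed between elementary functions.

\begin{proposition}\label{P3}
For all $z>0$ and $\gamma>0$ we have $I=K(J-E)$, where
\begin{equation}
\begin{gathered}
J=\frac1{1-2\tau}\left[\frac{1-\tau}{\tau}\ln\big(1+\tau(c-1)\big)-\ln\frac{1+c}{2}\right],\\
0\le E\le\frac\sigma w+\frac{\tau\gamma}{4w^2}+\frac{\tau z}{2}.
\end{gathered}\label{bracket}
\end{equation}
At $\tau=\frac12$, $J$ is defined by continuity.
\end{proposition}

\begin{proof}
A tilde marks a quantity evaluated at $\tilde z=z-\Delta$. Then $\tilde K=K(1-\sigma\Delta)$, $\tilde\tau-\tau=\tau\tilde\tau\Delta$, $\tilde\tau\le\gamma$ and $\tilde w\ge we^\Delta$. Hence
\[
0\le\frac1{\tilde w+\tau}-\frac{1-\sigma\Delta}{\tilde w+\tilde\tau}
=\frac{\sigma\Delta}{\tilde w+\tilde\tau}+\frac{\tilde\tau-\tau}{(\tilde w+\tau)(\tilde w+\tilde\tau)}
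\le\frac{\sigma\Delta e^{-\Delta}}{w}+\frac{\tau\gamma\Delta e^{-2\Delta}}{w^2}.
\]
Integration over $\Delta$ gives $0\le J_1-I/K\le\sigma/w+\tau\gamma/(4w^2)$, with
\[
J_1=\int_0^z\frac{d\tilde z}{\tilde w+\tau}=\int_1^c\frac{\tilde c\,d\tilde c}{\tilde c+1+\tau\tilde c\tilde s}.
\]
Now $\tilde c\tilde s=\tilde c^2-1+\tilde se^{-\tilde z}$, and the last term lies in $[0,\frac12)$. Dropping it turns $J_1$ into $J$, and
\[
0\le J-J_1\le\frac\tau2\int_1^c\frac{d\tilde c}{\tilde c+1}\le\frac{\tau z}{2}. \qedhere
\]
\end{proof}

Now fix $n_s$ and $N$, and let $r\to0$ along any family of solutions. Then $Q\to\infty$, so $z\to\infty$ by (\ref{Qm4}), and (\ref{upper}) keeps $x=-\ln(1-\theta)$ bounded. Consequently $\tau z\to0$, $K\to1$, $E$ stays bounded and $wJ-B(x)\to0$.

Equation (\ref{exact}) then gives $\delta/(2\chi^2w)\to1$, so $\chi\to\infty$ and $\gamma=O(\chi^{-2})$. Finally, (\ref{basic}) gives $N_e\le K/[\chi^2w(z_e)]=O(1/\chi)$. In the limit,
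\begin{equation}
\begin{gathered}
1-n_s=\frac2N\,\frac{x}{e^x-1},\qquad \chi^2r=\frac8{N^2}\left(\frac{x}{1-e^{-x}}\right)^2,\\
\alpha_s=-\frac2{N^2}\left[\frac{x/2}{\sinh(x/2)}\right]^2,\qquad x=\gamma\chi^2N=4\lambda\chi N .
\end{gathered}\label{limit}
\end{equation}
The running here equals the lower bound in (\ref{band}), which is therefore sharp as $r\to0$. The coupling raises $n_s$ at first order in $x$, but changes $\alpha_s$ only at second order.

In this limit the data can be inverted uniquely: $n_s$ fixes $x$, and $r$ then fixes $\chi$ and $\lambda$. For $N=50$, the $1\sigma$ interval in (\ref{data}) corresponds to
\begin{equation}
x=0.73^{+0.20}_{-0.18},\qquad \lambda\chi=\left(3.6^{+1.0}_{-0.9}\right)\times10^{-3},\qquad \chi^2r=\left(6.3^{+1.2}_{-1.0}\right)\times10^{-3}. \label{window}
\end{equation}

\subsection{The case $n\ge2$}

Let $\mathcal G=\gamma zv^{n-1}$. From (\ref{UKn}),
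\[
u\equiv\frac{U'}{U}=\frac{w(1+n\mathcal G)+\gamma v^{n-1}}{1+\mathcal G}\ge w .
\]
At horizon exit put $\gamma=(e^x-1)w(z)$, and let $z\to\infty$ at fixed $n$ and $x$. Then $\mathcal G\le\gamma z\to0$ on the whole trajectory. Also $u(z-\Delta)/w(z)$ tends to $e^\Delta+e^x-1$, together with its first two derivatives. Since $u(z-\Delta)\ge w(z)e^\Delta$, dominated convergence gives $wI\to B(x)$. The limit (\ref{limit}), with $x=\gamma\chi^2N$, therefore holds for every $n$.

Two features set $n\ge2$ apart. First, $\gamma$ contains $V_0$, which is fixed by $A_s$. For $n=2$ and $\chi=1$ the data require $\gamma\simeq0.015$ and $V_0\simeq1.7\times10^{-10}$, so $\lambda\simeq-5\times10^6$. The range $|\lambda|<0.05$ quoted in Ref.~\cite{DD} shifts $n_s$ by less than $10^{-8}$ once $V_0\lesssim10^{-9}$ is imposed.

Second, the sound speed is not unity. One has $c_s^{-2}=1+2XP_{XX}/P_X$ \cite{GM} with $P_{XX}=4n(n-1)\lambda\phi T^{n-2}$, so in slow roll
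\[
c_s^{-2}\simeq1-\frac{n(n-1)\,\mathcal G\,X}{2KV}.
\]
The effect on the spectra is negligible. However, the sign that raises $n_s$ gives $c_s>1$, which is usually taken to obstruct a standard ultraviolet completion \cite{Adams}. We therefore return to $n=1$.

\subsection{Reheating and dependence on the potential parameter $\chi$}

We now assume that $T$ in (\ref{action}) is the trace for all fields, including a minimally coupled Standard Model. The term $\lambda\phi T$ then makes the inflaton decay. This is the known mechanism that reheats $R^2$ and $f(\phi)R$ inflation \cite{WK,GT}. Here its strength is the parameter that also sets the tilt.

Near $\phi=0$ the inflaton mass is $m=\chi\sqrt{V_0}$. Each of the four real Higgs components $H_i$ contributes $-(\partial H_i)^2$ to $T$. The amplitude for $\phi\to H_iH_i$ has modulus $2\lambda|p_1\cdot p_2|=\lambda m^2$, which gives a width $\lambda^2m^3/(32\pi)$ per component. Decays to fermions and gauge bosons are suppressed by masses or loops \cite{GT}. The coupling modulates the Higgs kinetic term only at the percent level, so we treat the decay perturbatively.

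Taking reheating to finish when the Hubble rate equals $\Gamma$, with $g_{\rm rh}=106.75$ degrees of freedom, we get
\begin{equation}
\Gamma=\frac{\lambda^2m^3}{8\pi},\qquad T_{\rm rh}=\left(\frac{90}{\pi^2g_{\rm rh}}\right)^{1/4}\sqrt\Gamma=0.108\,\lambda\,m^{3/2}. \label{Trh}
\end{equation}
The oscillating inflaton redshifts like matter, starting from $\rho_e=\frac32U(z_e)$. Conservation of entropy after reheating gives the usual matching condition \cite{LL},
\[
e^{N_{\rm rh}}=\frac{T_0}{k}\sqrt{\frac{U_*}{3}}\left(\frac{43}{11}\,\frac{\pi^2T_{\rm rh}}{30\rho_e}\right)^{1/3},
\]
where $N_{\rm rh}$ is the value of $N$ required by this history and $T_0=2.7255$~K. For $k=0.05\,{\rm Mpc}^{-1}$,
\begin{equation}
N_{\rm rh}=49.78+\frac16\ln r+\frac13\ln\frac{U_*}{\rho_e}+\frac13\ln\frac{T_{\rm rh}}{10^7\,{\rm GeV}}. \label{match}
\end{equation}
The condition $N=N_{\rm rh}$ closes the system.

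In the limit (\ref{limit}) we have $\lambda=\frac14(1-e^{-x})\sqrt{r/8}$ and $m=\pi\sqrt{3A_s}\,(1-n_s)e^x$. With $n_s=0.9728$ and $N\simeq50$,
\begin{equation}
m\simeq3.4\times10^{13}\ {\rm GeV},\qquad T_{\rm rh}\simeq6\times10^8\sqrt r\ {\rm GeV}. \label{Tr}
\end{equation}
A measurement of $r$ would thus determine the reheating temperature.

Table~\ref{tab} gives one model for each value of $\chi$ considered in Ref.~\cite{DD}, without using the small-$r$ limit. In each row $N_{\rm rh}$ lies inside the proven interval for $N$. The remaining uncertainty in $N$ changes $n_s$ by $|\alpha_s|\Delta N$, which is about $0.002$ or less in the first row and below $0.001$ in the others.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccccccc}
\toprule
$\chi$ & $\lambda$ & $\phi_*$ & $n_s$ & $r$ & $10^4\alpha_s$ & $N$ & $N_{\rm rh}$ & $T_{\rm rh}$ (GeV)\\
\midrule
0.5 & 0.0085  & 7.500 & 0.9728 & 0.0190 & $-6.6$ & 47.7--53.3 & 50.3 & $8.3\times10^7$\\
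1   & 0.00375 & 5.028 & 0.9728 & 0.0057 & $-7.2$ & 48.7--50.3 & 49.7 & $4.6\times10^7$\\
2   & 0.0019  & 3.193 & 0.9728 & 0.0016 & $-7.6$ & 48.5--49.5 & 49.1 & $2.6\times10^7$\\
\bottomrule
\end{tabular}
\caption{Models with $n=1$ at the central value of (\ref{data}). The first three columns are inputs. The spectra follow from (\ref{exact}), the interval for $N$ from (\ref{efolds}), (\ref{Ne}) and (\ref{bracket}), and the last two columns from (\ref{Trh}) and (\ref{match}).}
\label{tab}
\end{table}

For $\lambda>0$ the point $\phi=0$ is only a local minimum, because $U<0$ for $\phi<-1/(4\lambda)$. In the three rows $\rho_e/V_0\simeq0.26$, $0.54$ and $0.85$, while $U(z=-3)/V_0\simeq0.72$, $0.86$ and $0.89$. The inflaton therefore cannot cross the barrier, and it oscillates in a region where $K>0$.

A curvature coupling of the Higgs, or further decay channels, would change $T_{\rm rh}$. Each factor of ten moves $N_{\rm rh}$ by $0.8$. For $\chi=1$ even instantaneous reheating gives only $N_{\rm rh}\simeq56$, so $N=60$ is not reached at this pivot scale with matter-like oscillations.

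\subsection{Comparison with earlier results}

Reference \cite{DD} quotes intervals of $\lambda$ only for $Planck$+BK18. For $n=1$ and $\chi=1$, these end at $2\times10^{-3}$ for $N=50$ and at $4\times10^{-4}$ for $N=60$. Its tabulated points have $n_s=0.9619$ and $0.9682$. The coupling that fits SPA+BK+DESI at the value of $N$ set by reheating is $\lambda\simeq4\times10^{-3}$, outside both intervals.

That a small extra slope raises $n_s$ is known, for instance in new inflation \cite{Takahashi}. The closest analysis is that of Shobcha et al.\ \cite{Shobcha}. They multiply the $\alpha$-Starobinsky potential by a slow exponential, integrate the $e$-fold equation exactly, and expand the observables in the deformation. Equation (\ref{limit}) is the large-$N$ form of the same effect, to all orders in $x$. Their multiplicative model satisfies (\ref{class}), so Theorem~\ref{T1} covers it.

Germ\'an expressed $\alpha_s$ through $n_s$ and $r$ for individual potentials in Einstein gravity, including MHI \cite{German}. The idea that the duration of inflation limits a negative running appears in Refs.~\cite{MLL,EP}, which work with Taylor expansions. Theorem~\ref{T1} gives an analytic two-sided bound for an infinite-dimensional class of potentials and couplings.

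Polynomial attractors also span a range of $n_s$ above $1-2/N$ \cite{KL}. They have $1-n_s\propto1/N$, and hence $\alpha_s=-(1-n_s)/N$ \cite{GBR}. This is $-5.4\times10^{-4}$ for $n_s=0.9728$ and $N=50$. Separating it from the values in Table~\ref{tab} needs a precision of about $10^{-4}$, far beyond present data.

\section{Conclusion}

We have studied MHI in $f(\phi,T)=\lambda\phi T^n$ gravity analytically, at first order in slow roll. Our findings are as follows.
\begin{itemize}
\item \textbf{Spectra for $n=1$.} Every point of the region (\ref{region}) is realised exactly, also when $N$ depends continuously on the parameters. For $N\le54$, no measurement of $n_s$ within the present $2\sigma$ interval and of $0<r\le0.034$ can by itself exclude the model.

\item \textbf{Running.} For all $\lambda\ge0$ and $\chi>0$, and throughout the class (\ref{class}), every running is negative and $\alpha_s$ lies in the band (\ref{band}). A confirmed positive running, or any value outside (\ref{numband}) with $n_s$, $r$ and $N$ in the ranges stated there, would exclude the whole class.

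\item \textbf{Reheating.} If the trace includes a minimally coupled Standard Model, no further interaction is needed to reheat the Universe. The central value of $n_s$ gives $N\simeq50$, $\lambda\chi\simeq4\times10^{-3}$ and $T_{\rm rh}\simeq6\times10^8\sqrt r$~GeV for $0.5\le\chi\le2$.

\item \textbf{Higher powers $n\ge2$.} These share the small-$r$ limit (\ref{limit}), but they raise $n_s$ only with a superluminal sound speed.
\end{itemize}
We have not proved that the solution in Theorem~\ref{T2} is unique at finite $r$, nor extended that theorem to $n\ge2$. The theorem concerns the spectra, and we checked the trapping of the inflaton after inflation only for the models of Table~\ref{tab}. Second-order slow-roll corrections to $n_s$, of order $(1-n_s)^2\sim10^{-3}$, will have to be included as the data improve.

\end{document}
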